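\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\case}[1]{\bigskip\noindent{\em #1}\par\medskip\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\parskip=6pt

\begin{center}
{\large\bf Flux vacua of M-theory with vanishing superpotential\\ and $N=3$ supersymmetry}

\vspace{25pt}
ABSTRACT
\end{center}

\noindent
The superpotential of an M-theory flux compactification is the mass matrix of the 4-d gravitinos. We determine all metrics and fluxes for which at least three gravitinos stay massless in a flat vacuum. The classification is local and makes no ansatz for the internal spinors. Up to U-duality there are two families. One describes M5-branes in flat space with a holomorphic flux. The other appears to be new: it is built from any hyper-K\"ahler 4-manifold and any holomorphic function on it, and its warp factor is given in closed form. If the 4-manifold has no Killing vector and the function is not constant, the vacuum has exactly twelve supercharges.

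\newpage

Fluxes generate masses in a compactification, and typically most of the gravitinos become massive too. If several gravitinos are to remain massless the fields are strongly overdetermined, and one may hope to find all solutions. Flat vacua with $N=3$ are of special interest, because this amount of supersymmetry cannot occur without flux.

Behrndt and Jeschek \cite{BJ} read off the superpotential from the Killing spinor equations for G$_2$, SU(3) and SU(2) structures. They noted that only special fluxes preserve extended supersymmetry, but left open these fluxes, the geometry and the case of three spinors. Conditions for $N=1$ are given in \cite{KMT,LS} and a duality covariant superpotential in \cite{PW}. For every $N$, flat vacua are spaces of generalised special holonomy \cite{CS}, which reformulates the equations without solving them. For non-zero superpotential, $N=2$ was analysed in \cite{GMPS}, and Conti \cite{Conti} recently showed that AdS$_4$ vacua with $N\geq3$, other than slicings of AdS$_5$, are tri-Sasakian. For vanishing superpotential, $N\geq5$ forces flat space \cite{LP}, and the $N=2$ vacua with a round $S^2$ reduce by dualities to two master classes \cite{LM}. The flat $N=3$ vacua known to us are the type IIB backgrounds of Frey and Polchinski \cite{FP} and their duals, and we know of no classification.

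In this note we solve the flat case for $N\geq 3$. The answer has the form
\begin{equation}\label{sol}
\begin{aligned}
ds^2&=H^{-1/3}\big(ds^2_{1,3}+|dw+\alpha|^2\big)+H^{2/3}\big(ds^2_X+dy^2\big)\ ,\\
F&=*_5\,dH-\re\big[*_5\bar B\wedge(dw+\alpha)\big]\ ,\qquad B=d\alpha\ ,
\end{aligned}
\end{equation}
where $w$ is a complex coordinate, $X$ is a hyper-K\"ahler 4-manifold, $\alpha$ is a complex 1-form on $X$, $H>0$, and $*_5$ refers to $ds^2_X+dy^2$. There are two choices of data.
\begin{itemize}
\item[(I)] $X=\C^2$ is flat, $\phi(z_1,z_2)$ is holomorphic, and
\begin{equation}\label{famI}
B=\phi\,dz_1\wedge dz_2\ ,\qquad \nabla_5^2H=-4|\phi|^2\ .
\end{equation}
\item[(II)] $X$ is arbitrary, $I$ is one of its complex structures with holomorphic 2-form $\Omega$, and $u$ is the real vector field defined by $\iota_u\Omega=d\Phi$ for a holomorphic function $\Phi$. Then
\begin{equation}\label{famII}
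\alpha=u^\flat+i\,(Iu)^\flat\ ,\qquad H=1-|u|^2\ .
\end{equation}
\end{itemize}
We prove the following. {\em Every member of either family solves the 11-d field equations and has $N\geq3$. Conversely, a warped Minkowski$_4$ solution with $N\geq3$ is, near every point of an open dense set, a member of one of the families or its image under an $SL(5,\R)$ or $Spin(5,5)$ duality. A duality is needed only if the solution has four or more commuting internal Killing vectors.} To prove the converse it suffices to find one such neighbourhood inside each open set, so we shrink the internal space whenever convenient.

We write the metric, the 4-form and the 11-d spinor as
\begin{equation}\label{ansatz}
ds^2=e^{2A}\big(g^{(4)}+h\big)\ ,\qquad G=m\,{\rm vol}_4+F\ ,\qquad
\eta=e^{A/2}\,\epsilon^i\otimes\theta_i+{\rm c.c.}
\end{equation}
Here $A$, $h$, $F$ and the complex spinors $\theta_i$ live on the internal 7-manifold, and the $\epsilon^i$ are chiral. The $\gamma_a$ are imaginary and antisymmetric, with $\gamma_1\cdots\gamma_7=i$. A $p$-form $\varphi$ acts on spinors as $\frac1{p!}\varphi_{a_1\dots a_p}\gamma^{a_1\dots a_p}$, and $|\varphi|^2$ also includes the factor $\frac1{p!}$. We set $f=e^{-3A}F$ and $f_a=\iota_af=\frac12[\gamma_a,f]$.

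As in \cite{BJ}, the superpotential is the symmetric matrix in $\nabla_\mu\epsilon^i=W^{ij}\hat\gamma_\mu\epsilon_j^*$. In the conventions of \cite{GMPS} the Killing spinor equations are
\begin{equation}\label{kseW}
\begin{aligned}
0&=\Big(\tfrac12\,dA+\tfrac1{12}f-\tfrac{i}{6}me^{-3A}\Big)\theta_i+\bar W_{ij}\theta_j^*\ ,\\
0&=\Big(\nabla_a-\tfrac14f_a+\tfrac i4me^{-3A}\gamma_a\Big)\theta_i-\bar W_{ij}\gamma_a\theta_j^*\ .
\end{aligned}
\end{equation}
For orthonormal spinors the first line gives
\begin{equation}\label{W}
\bar W_{ij}=-\tfrac1{12}\,\theta_i^Tf\theta_j+\tfrac i6me^{-3A}\,\theta_i^T\theta_j\ ,
\end{equation}
which for $\theta_i^T\theta_j=0$ is the formula of \cite{BJ}, up to conventions.

{From} now on $W=0$ and $g^{(4)}$ is flat. The matrix $M=6\,dA+f$ is Hermitian and cannot have the eigenvalue $2ime^{-3A}$ unless $m=0$. What remains is
\begin{equation}\label{kse}
M\theta=0\ ,\qquad \nabla_a\theta=\tfrac14f_a\theta\ .
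\end{equation}
We denote by $N$ the complex dimension of the space of solutions. By Lorentz invariance these account for all Killing spinors that are constant along Minkowski space, so there are $4N$ Poincar\'e supercharges.

The 4-form must obey $dF=0$ and $d(e^{3A}*_7F)=0$. Given these and one Killing spinor, the Einstein equation $E_{MN}=0$ follows. Indeed $E_{MN}\Gamma^N\eta=0$ \cite{GP}, so each row of $E_{MN}$ has zero norm, and by Poincar\'e invariance it vanishes. The external components read
\begin{equation}\label{einstein}
\nabla^2A+9|dA|^2=\tfrac16|f|^2\ .
\end{equation}
Together with $M\theta=0$, this shows that $A$ is constant if and only if $F=0$. In that case $N\geq3$ gives three real parallel spinors, whose stabiliser in $Spin(7)$ is SU(2). The internal space is then $X\times\R^3$, which has $N\geq4$ and is family (II) with $u=0$. We may therefore assume that $dA$ vanishes nowhere.

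We need four facts about bilinears of solutions of (\ref{kse}). First, $\theta^\dagger\theta'$ is constant, since $f_a$ is anti-Hermitian. Second, $\partial_a(\theta^T\theta')=\frac12\theta^Tf_a\theta'$, while the symmetric part of $\theta^T\gamma_aM\theta'=0$ is $6\,\partial_aA\,\theta^T\theta'+\theta^Tf_a\theta'=0$. Hence
\begin{equation}\label{C}
C(\theta,\theta')=e^{3A}\,\theta^T\theta'\qquad\text{is constant.}
\end{equation}
Third, let $Y_{ab}=\theta^\dagger\gamma_{ab}\theta$ for a unit spinor. Differentiating gives $(dY)_{abc}=\sum_{\rm cyc}\theta^\dagger(e_a\wedge\iota_b\iota_cf)\theta$. On the other hand, the matrix
\[
\tfrac12\{\gamma_{abc},M\}=i(*_7f)_{abc}+\sum_{\rm cyc}\big(6\,\partial_aA\,\gamma_{bc}+e_a\wedge\iota_b\iota_cf\big)
\]
has zero expectation value. This yields the known calibration condition \cite{KMT,GMPS}
\begin{equation}\label{calib}
e^{3A}*_7F=d\big(i\,e^{6A}Y\big)\ .
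\end{equation}

The fourth fact concerns the complex vectors
\[
K_a(\theta,\theta')=\theta^T\gamma_a\theta'=-K_a(\theta',\theta)\ .
\]
They are Killing, they preserve $A$ and $F$, and $\iota_KF=d\Xi$ for a 2-form bilinear $\Xi$ \cite{GP}. They also leave every solution of (\ref{kse}) invariant, as in the central charge algebra discussed in \cite{CS}. To see this, use the Jacobi identity $\sum_{\rm cyc}{\cal L}_{K(\eta_1,\eta_2)}\eta_3=0$ for 11-d Killing spinors \cite{FMP}, and take $\eta_1,\eta_2$ of positive and $\eta_3$ of negative 4-d chirality. Two of the three vectors are then translations of Minkowski space and act trivially, so ${\cal L}_{\bar K}\theta''=0$ for all solutions $\theta''$. Since Hermitian products are constant, the solution ${\cal L}_K\theta''$ is orthogonal to all solutions and vanishes too.

Fix a 3-dimensional space $V$ of solutions. The real and imaginary parts of the $K(\theta,\theta')$ with $\theta,\theta'\in V$ commute. Where their pointwise span has maximal dimension $k$, choose $k$ independent ones among them as coordinate vectors $\partial_I$. An invariant Killing vector $c^I\partial_I$ has $dc^I=0$ by Killing's equation, so all $K$ have {\em constant coefficients}. Since $\Xi$ is invariant, $d\Xi(\partial_J,\partial_K,\partial_L)=0$, that is
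\begin{equation}\label{F4}
F(\partial_I,\partial_J,\partial_K,\partial_L)=0\ .
\end{equation}
Our cases are distinguished by $k$. We first prepare those with $k\leq3$, to which the others will be reduced.

Suppose then that $K_1=\dots=K_4=0$ on $V$ at a point. Split $\C^8=(S_+\oplus S_-)\otimes\C^2$, with $\gamma_{1234}=\mp1$ on $S_\pm$ and with rotations of $e_5,e_6,e_7$ acting on $\C^2$. Anti-self-dual 2-forms annihilate $S_+$. A spinor is a pair $(P,Q)$ of $2\times2$ matrices with columns in $\C^2$. By $Spin(4)\times Spin(3)$ covariance our assumption reads
\begin{equation}\label{PQ}
\tilde PQ'=\tilde P'Q\qquad\text{for all }(P,Q),(P',Q')\in V\ ,
\end{equation}
where $\tilde P={\rm tr}P-P$ is the adjugate. We claim that, up to exchanging $S_+$ and $S_-$, one of the following holds for some line $\ell\subset\C^2$:
\begin{itemize}
\item[(a)] $V\subset(S_+\oplus S_-)\otimes\ell$;
\item[(b)] $V\subset S_+\otimes\C^2$;
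\item[(c)] $V$ is spanned by $S_+\otimes\ell$ and a spinor with invertible $P$.
\end{itemize}
Assume first that no $P$ or $Q$ occurring in $V$ is invertible. A linear space of singular $2\times2$ matrices has dimension at most two, so $V$ contains non-zero elements $(P_0,0)$ and $(0,Q_0)$. By (\ref{PQ}) the image of every $Q$ lies in $\ell={\rm im}\,P_0$. Then $\tilde PQ_0=0$ puts the image of every $P$ in $\ell$, which is (a).

Otherwise a choice of basis of $S_+$ gives an element $(1,Q_0)$ of $V$, and (\ref{PQ}) becomes
\[
Q=\tilde PQ_0\ ,\qquad [P,P']\,Q_0=0\ .
\]
If $Q_0=0$ we have (b). If not, take a basis $1,P,P'$ of the matrices that occur, with $P,P'$ traceless. Then $n=[P,P']$ is non-zero, traceless and singular, with kernel $\ell={\rm im}\,Q_0$. The three basis elements span the orthogonal complement of $n$ under the trace form. This contains every matrix with image in $\ell$, and such matrices have $Q=\tilde PQ_0=0$. This is (c).

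Type (b) is excluded by $dA\neq0$. The space $S_+\otimes\C^2$ is closed under complex conjugation, so $V$ would contain a unit spinor that is real at the given point. There $|\theta^T\theta|$ takes its maximal value 1, and by (\ref{C}) $A$ has a minimum.

In the other two types we rotate the frame so that
\[
\Sigma\equiv(S_+\oplus S_-)\otimes\ell=\{\sigma=1\}\ ,\qquad \sigma=-i\gamma_{67}=\gamma_{12345}\ ,
\]
and from now on write $S_\pm$ for $S_\pm\otimes\ell$. Thus $\Sigma$ is the spinor module of $Spin(5)=USp(4)$, with $\gamma_5=\mp1$ on $S_\pm$. On $\Sigma$ one has
\begin{equation}\label{KSigma}
\theta^T\theta'=0\ ,\qquad K(\theta,\theta')=\omega(\theta,\theta')\,(e_6+ie_7)\ ,
\end{equation}
where $\omega=\theta^T\gamma_6\theta'$ is the standard symplectic form. Type (a) therefore has $k=2$. In type (c) the third spinor pairs non-trivially with $S_+$, so $C\neq0$, $K_5\neq0$ and $k=3$.

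In both types a {\em fixed} 2-dimensional subspace ${\cal U}\subset V$ spans $S_+$ at every point, in a suitable frame. In type (a) the kernel of $K$ on $V$ is a line. It is spanned by a fixed solution $\theta_3$, because $K$ has constant coefficients. Rotating $\theta_3$ into $S_-$ gives $V=S_+\oplus\C\theta_3$, and we take ${\cal U}=\theta_3^\perp$. In type (c), $S_+$ is a null plane of the constant form $C\neq0$. There are at most two such planes in $V$, so one of them serves on an open set.

The subspace ${\cal U}$ defines an SU(2) structure and fixes the form of the solution. By (\ref{KSigma}), $e_6$ and $e_7$ can be chosen as commuting Killing vectors. With $H=e^{-6A}$ we can then write
\[
h=H\,g_5+|dw+\alpha|^2\ ,\qquad e^6+ie^7=dw+\alpha\ ,\qquad B=d\alpha\ ,
\]
where $H$, $g_5$ and $\alpha$ live on a 5-d base. The average of $Y$ over an orthonormal basis of ${\cal U}$ is $i\,e^{67}$. Hence (\ref{calib}) becomes $e^{3A}*_7F=-d(H^{-1}e^{67})$. This is the flux in (\ref{sol}), with $*_5$ taken in $g_5$, and its equation of motion holds identically.

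We now reduce (\ref{kse}) for arbitrary $H,g_5,\alpha$ and an arbitrary $w$-independent spinor. Put $\lambda=d\ln H$ and $\gamma_\pm=\frac12(\gamma_6\pm i\gamma_7)$, so that $\gamma_+$ annihilates $\Sigma$. In an orthonormal frame of $h$, with $n=1,\dots,5$ and $D$ the spin connection of $g_5$,
\begin{align*}
f&=\lambda\sigma+\bar B\gamma_+-B\gamma_-\ ,\qquad
\nabla_6=-\tfrac14\re B\ ,\qquad \nabla_7=-\tfrac14\im B\ ,\\
\nabla_n&=D_n+\tfrac18[\gamma_n,\lambda]+\tfrac18[\gamma_n,\bar B]\gamma_++\tfrac18[\gamma_n,B]\gamma_-\ .
\end{align*}
It follows that
\begin{align*}
M&=\lambda(\sigma-1)+\bar B\gamma_+-B\gamma_-\ ,\\
\nabla_6-\tfrac14f_6&=-\tfrac14(\re B)(1-\sigma)\ ,\qquad
\nabla_7-\tfrac14f_7=-\tfrac14(\im B)(1-\sigma)\ ,\\
\nabla_n-\tfrac14f_n&=D_n+\tfrac18[\gamma_n,\lambda](1-\sigma)-\tfrac14\bar B\gamma_n\gamma_++\tfrac14\gamma_nB\gamma_-\ .
\end{align*}
Write $\theta=\psi+\gamma_-\kappa$ with $\psi,\kappa\in\Sigma$. The first two lines give $B\kappa=\bar B\kappa=0$ and $B\psi=2\lambda\kappa$. With these, the last line gives $D_n\psi=\frac14\bar B\gamma_n\kappa$ and $D_n\kappa=\frac12\lambda_n\kappa$. We set $\kappa=H^{1/2}s$ and pass to an orthonormal frame of $g_5$. Then (\ref{kse}) is equivalent to
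\begin{align}
&D_ns=0\ ,\qquad Bs=\bar Bs=0\ ,\label{L1}\\
&D_n\psi=-\tfrac12(\iota_n\bar B)\,s\ ,\label{L2}\\
&B\psi=2\,dH\,s\ .\label{L3}
\end{align}

The spinors in ${\cal U}$ have $s=0$, so they are parallel and annihilated by $B$. As they span $S_+$, the vector $e_5$ is parallel and $g_5=ds_X^2+dy^2$ with $X$ hyper-K\"ahler. The 2-forms annihilating $S_+$ are the anti-self-dual forms on $X$. So $B$ is such a form and, being closed, does not depend on $y$. In particular $d*_5B=0$, and $dF=0$ reduces to
\begin{equation}\label{poisson}
\nabla_5^2H=-|B|^2\ .
\end{equation}
Sources of this kind are familiar from the transgression branes of \cite{CLP}. We have reached (\ref{sol}) with $N\geq2$, and it remains to impose the third spinor.

\case{Case (i): two Killing vectors}
This is type (a). The third spinor has $s=0$ and $\psi\in S_-$, so $\psi$ is parallel and $B\psi=0$. The holonomy of $X$ lies in the SU(2) acting on $S_-$ and fixes $\psi$, hence $X$ is flat. Choose linear coordinates with $ds^2_X=|dz_1|^2+|dz_2|^2$ and $dz_1\psi=dz_2\psi=0$. The complex anti-self-dual forms act as $\mathfrak{sl}(S_-)$, and those annihilating $\psi$ are the multiples of $dz_1\wedge dz_2$. Thus $B=\phi\,dz_1\wedge dz_2$, and $dB=0$ makes $\phi$ holomorphic. With (\ref{poisson}) we obtain (\ref{famI}). Conversely, these data admit three solutions of (\ref{L1})--(\ref{L3}).

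For $\phi=0$ this is the M5-brane. Constant $\phi$ corresponds to the background of \cite{FP}, T-dualised once as in \cite{KSTT} and lifted, so this family is a mild extension of a known one. Evaluated on the four constant spinors of $\Sigma$, the right-hand side of (\ref{W}) has rank one, with an entry of modulus $|\phi|/3H$. In this sense $\phi$ is the superpotential of the fourth gravitino.

\case{Case (ii): three Killing vectors}
This is type (c), so the third spinor has $s\neq0$, and we take $|s|=1$. Since $dH\neq0$, eq.~(\ref{L3}) requires $B\neq0$. A non-zero real anti-self-dual form is invertible on $S_-$, so (\ref{L1}) puts $s$ in $S_+$. The $S_+$ component of (\ref{L3}) is then $\partial_yH=0$.

By (\ref{L2}), $\psi$ is independent of $y$ and its $S_+$ component is parallel. We remove that component by subtracting an element of ${\cal U}$. Clifford multiplication on $s$ identifies the real tangent space of $X$ with $S_-$, so $\psi=-u^\flat s$ for a real vector field $u$. The third spinor is therefore
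\begin{equation}\label{third}
\theta_3=\big(H^{1/2}\gamma_--u^\flat\big)\,s\ .
\end{equation}

Let $I$ be the parallel complex structure whose $(1,0)$-forms annihilate $s$. The anti-self-dual forms are its primitive $(1,1)$-forms. Define the $(1,0)$-form $\beta=u^\flat+i(Iu)^\flat$, so that $\psi=-\frac12\bar\beta s$. The complex conjugate of (\ref{L2}) is $D_n\beta=(\iota_nB)^{1,0}$, or in holomorphic indices
\begin{equation}\label{beta}
D_j\beta_l=0\ ,\qquad D_{\bar\jmath}\,\beta_l=B_{\bar\jmath\,l}\ .
\end{equation}
The first equation says that $u^j\partial_j$ is holomorphic. The second then says that $B=d\beta$, so a shift of $w$ sets $\alpha=\beta$. Primitivity of $B$ becomes $D_ju^j=0$. These conditions on $u$ are equivalent to $d(\iota_u\Omega)=0$, that is to $\iota_u\Omega=d\Phi$ with $\Phi$ holomorphic.

Finally $B\psi=2(\iota_uB)s$, so (\ref{L3}) is equivalent to
\[
\partial_{\bar\jmath}H=u^lB_{l\bar\jmath}=-\partial_{\bar\jmath}\,(u^l\beta_l)=-\partial_{\bar\jmath}\,|u|^2\ .
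\]
Hence $H+|u|^2$ is a positive constant. Constant rescalings of the coordinates and of $g_5$ set it to one, and we obtain (\ref{famII}).

Each step can be reversed, so for any data (\ref{famII}) the spinors in ${\cal U}$ and (\ref{third}) solve (\ref{kse}). Only the Bianchi identity remains. Since $X$ is Ricci-flat, $D_j\beta_l=0$ implies $D^nD_n\beta=0$. Using $|\beta|^2=2|u|^2$ and (\ref{beta}),
\[
\nabla_5^2|u|^2=|D\beta|^2=|B|^2\ .
\]
So (\ref{poisson}) is Bochner's formula for $u$, and no equation is left to solve.

Let us see when $N$ is exactly three. Every solution of (\ref{kse}) is $w$-independent and so obeys (\ref{L1})--(\ref{L3}). For $B\neq0$ a fourth one can arise in only two ways. There may be a third solution with $s=0$, in which case $X$ is flat and $B$ is a function times a constant form, as in case (i). Or every parallel $s\in S_+$ may occur. Then the $S_-$ component of $\psi$ can be chosen as $\xi s$ for a single complex 1-form $\xi$. Eq.~(\ref{L2}) gives $D_n\xi=-\frac12\iota_n\bar B$, so $\xi$ is a non-zero Killing form. For $B=0$, the vector $u$ is itself parallel.

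Therefore {\em if $X$ has no Killing vector, every non-constant $\Phi$ gives exactly $N=3$.} Any small ball in a Ricci-flat K3 surface will do, since a local Killing vector would extend to the whole surface \cite{Nomizu}, which has none. An elementary example on flat $\C^2$, with coordinates $p,q$, is
\[
\Phi=\tfrac13(q^3-p^3)\ ,\qquad \alpha=\bar q^{\,2}dp+\bar p^{\,2}dq\ ,\qquad H=1-|p|^4-|q|^4\ .
\]
Here $|B|^2=16(|p|^2+|q|^2)=-\nabla_5^2H$. A Killing form on flat space has constant derivative, and $B$ is not a function times a constant form, so again $N=3$.

As a check, let $X$ be a Gibbons--Hawking space with potential $v$, and let $u=\partial_\tau$ be its triholomorphic Killing vector. Then $\im\alpha$ is exact and $H^{-1}=1+1/\tilde v$ with $\tilde v=v-1$. After shifting $\tau$ by $w_1=\re w$, the metric becomes
\[
H^{-1/3}\big(ds^2_{1,4}+\tilde v\,d\vec x^{\,2}\big)+H^{2/3}\big(\tilde v^{-1}(d\tau+a)^2+dw_1^2+dy^2\big)\ ,\qquad da=*_3dv\ .
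\]
This is the known $N=4$ flux deformation of a Gibbons--Hawking space, see e.g.~\cite{LOR}. The new point is that three supersymmetries survive when $u$ is not Killing.

\case{Case (iii): four or more Killing vectors}
For $k=7$, eq.~(\ref{F4}) gives $F=0$. For $k=6$, with $e_1$ normal to the orbits, it gives $f=e^1\wedge\varphi$ for a 3-form $\varphi$. Then $(6\,\partial_1A+\varphi)\theta=0$, and $\varphi$ is anti-Hermitian, so $A$ is constant. Both cases are thus flux-free.

For $k=4,5$, eq.~(\ref{F4}) ensures that $F$ has an invariant local potential. We use the following standard properties of torus reductions \cite{SS,Tanii,CJLP,CSW}. The invariant solutions and Killing spinors are those of ungauged maximal supergravity in $11-k$ dimensions. The group $SL(5,\R)$ for $k=4$, or $Spin(5,5)$ for $k=5$, maps local solutions to local solutions and fixes the reduced Einstein-frame metric. Up to a positive factor, it acts on Killing spinors by a compensating local transformation $R$ in the maximal compact subgroup,
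\[
{\cal H}_4=USp(4)\ ,\qquad {\cal H}_5=USp(4)\times USp(4)\ .
\]
On $\theta$ this subgroup is generated by $\gamma_{IJ}$ and $\gamma_{IJK}$, with frame indices along the orbits.

A duality commutes with the Poincar\'e group and so preserves the form (\ref{ansatz}). The stabiliser of the scalars at a point is a conjugate of ${\cal H}_k$, so $R$ can be prescribed at one point. The generators show that $R^T\gamma_aR=\gamma_a$ for directions $a$ normal to the orbits. The new vectors $K$ are therefore still tangent to the orbits and have constant coefficients. Their span can be computed at a single point, and it is enough to find one element $R$ that lowers its dimension to at most three.

Let $k=5$, with normal directions $1,2$. The two factors of ${\cal H}_5$ act on the two eigenspaces of $\gamma_{12}$, and $K_1\pm iK_2$ are the invariant symplectic forms on these eigenspaces. Both vanish on $V$, so $V\subset L\oplus L'$ with $L$ and $L'$ Lagrangian. By (\ref{KSigma}), $\Sigma$ is also a sum of this kind. As $USp(4)$ is transitive on Lagrangian planes, some $R$ maps $V$ into $\Sigma$. The dual solution has $k=2$.

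Let $k=4$, with orbit directions $4,\dots,7$, and put $c=\gamma_{4567}$. Then $R^TcR=c$ and $\gamma_4=-c\,\gamma_{567}$, so
\begin{equation}\label{K4}
K_4(R\theta,R\theta')=-\theta^Tc\,T\,\theta'\ ,\qquad T=R^{-1}\gamma_{567}R\ .
\end{equation}
The four matrices $\gamma_{IJK}$ anticommute and square to $-1$. They identify the Lie algebra of ${\cal H}_4$ with $\Lambda^2\R^5$ in such a way that $\gamma_{567}$ is a unit decomposable bivector. Hence $T$ ranges over all unit decomposable bivectors.

The form (\ref{K4}) is antisymmetric and $\dim\Lambda^2V=3$, so its vanishing on $V$ imposes six real linear conditions on $T$. The decomposable bivectors form the Grassmannian $Gr(2,5)\subset\mathbb{P}^9$, of dimension six and degree five. Six generic real hyperplanes meet it in five complex points. These are permuted by complex conjugation, so one of them is real. By compactness of the real Grassmannian, any six real hyperplanes then have a common real point on it. For the corresponding $R$ the dual solution has $k\leq3$.

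The dual solution is thus flux-free or falls under case (i) or (ii), and the classification is proved.

Family (II) cannot be removed by a further duality of this kind. Let $X$ have no Killing vector and let $u\neq0$. An internal symmetry preserving the spinors descends to an isometry of $X\times\R$ preserving $dy$, so it is a translation of $w$ and $y$. The dualities of this 3-torus act on spinors through $\gamma_{IJ}$ and $\gamma_{567}=i\gamma_{1234}$. These preserve property (a), which holds in family (I) and fails here.

The same arguments also describe $N\geq4$. Take $\dim V=4$. For $k\leq3$ type (c) disappears, because the commutators of all $2\times2$ matrices have no common kernel. With flux we then have $V=\Sigma$, which forces $X$ to be flat and $B=0$. For $k\geq5$ nothing changes. For $k=4$ write $\C^8=\C^2\otimes\C^4$ under $Spin(3)\times{\cal H}_4$. Contraction with any covector of $\C^2$ maps $V$ to an isotropic subspace of $\C^4$, so its kernel has dimension at least two. Applying this to three pairwise independent covectors gives $V=\C^2\otimes L$ with $L$ Lagrangian, which ${\cal H}_4$ maps to $\Sigma$. Every vacuum with $N\geq4$ is therefore dual to the M5-brane or to $X\times\R^3$. Lastly, $\dim V\geq5$ forces $k=7$, since each $\gamma_a$ is a non-degenerate form. The flux then vanishes and the space is flat, in agreement with \cite{LP}.

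In summary, the fluxes which leave three gravitinos massless in a flat vacuum are, up to U-duality, those of (\ref{sol}) with the data (\ref{famI}) or (\ref{famII}). The SU(2) structure, which was an assumption in \cite{BJ}, follows here from supersymmetry. Together with \cite{Conti}, this gives the local vacua with $N\geq3$ for zero as well as non-zero superpotential. Our result is local by necessity, since (\ref{einstein}) forbids flux on a smooth compact internal space. The solutions of family (II) degenerate where $|u|=1$, and we leave open whether they can be completed there by sources.

\end{document}
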